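# The complete classification of distance one surgeries between the lens spaces L(n,1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when $L(s,1)$ is obtained from $L(n,1)$ by a distance one surgery, and exactly when the torus links $T(2,n)$ and $T(2,s)$ are related by a band surgery. This settles the four cases left open by Wu and Yang. We also identify the knots. For $ns\ne0$, each lies on a Heegaard torus or has the figure-eight sister manifold as its exterior.

## 1. Introduction

Write $L_n=L(n,1)$ for $n$-surgery on the unknot $U$. Thus $L_{-n}=-L_n$, $L_0=S^1\times S^2$, $L_{\pm1}=S^3$ and $L_2\cong L_{-2}$. A surgery has *distance one* if its slope meets the meridian once. By the Montesinos trick, a band surgery from $T(2,n)$ to $T(2,s)$ lifts to a distance one surgery from $L_n$ to $L_s$.

### Previous results

Lidman, Moore and Vazquez [LMV] found the possible values of $s$ for $n=3$. Wu and Yang [WY1] obtained partial results for prime $n\geq5$. They solved $n=7$, and solved $n=5$ except for $s=-9$. Yang [Y] studied odd $n$. Moore–Vazquez [MV] and Livingston [Liv] studied the case $s=-n$.

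The strongest result I know of is [WY2, Theorem 1.1]. It decides all pairs with $n\ge|s|>0$ except
$$(n,s)=(9,-5),\quad(9,-9),\quad(10,-10),\quad(14,-10).$$
That theorem concerns the pairs $(n,s)$ and does not identify the knots.

### New results

We show that none of the four remaining pairs occurs.

**Theorem A.** *Let $n,s\in\mathbb Z$. Then $L_s$ is obtained from $L_n$ by a distance one surgery if and only if one of the following holds:*

1. *$|n|=1$ or $|s|=1$;*
2. *$|n-s|\in\{0,1,4\}$;*
3. *$\{n,s\}$ is one of $\pm\{3,-2\}$, $\pm\{6,-2\}$, $\pm\{6,-3\}$, $\{5,-5\}$.*

*The same list describes when the unoriented links $T(2,n)$ and $T(2,s)$ are related by a band surgery.*

In particular, $L(5,1)$ yields $L(s,1)$ exactly when $s=\pm1,4,\pm5,6,9$. For $n\ge3$, the link $T(2,n)$ has a band surgery to its mirror image exactly when $n=5$. Our proof covers all pairs and does not use the classifications above.

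For $p\geq1$ and $0\le k\le p/2$, let $K_{p,k}\subset L_p$ be the curve $\lambda_U+k\mu_U$ on the Heegaard torus $\partial N(U)$. Its framings are measured from its Seifert framing in $S^3$. The knot $K_{p,0}$ is the unknot, and $K_{p,1}$ is the core of a Heegaard solid torus.

**Theorem B.** *Suppose $ns\ne0$. Up to diffeomorphism, mirroring, and replacing a surgery by its inverse, every distance one surgery from $L_n$ to $L_s$ appears in this table.*

| Knot | Framing | Surgery |
|---|---|---|
| $K_{p,0}$ | $1$ | $L_p\to L_p$ |
| $K_{p,1}$ | $0$ | $L_p\to S^3$ |
| $K_{p,1}$ | $1$ | $L_p\to L_{p-1}$ |
| $K_{p,2}$, $p\ge5$ | $1$ | $L_p\to L_{p-4}$ |
| $K_{6,3}$ | $2$ | $L_6\to L_{-3}$ |
| a null-homologous knot with exterior m003 | $1$ | $L_5\to L_{-5}$ |

Here m003, the figure-eight sister, is the once-punctured torus bundle whose monodromy has trace $-3$. Cyclic fillings of a hyperbolic manifold have distance at most one [CGLS], so we obtain the following.

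**Corollary C.** *The manifold m003 is the only one-cusped hyperbolic 3-manifold with two distinct filling slopes that give manifolds of the form $L(n,1)$ with $n\ne0$.*

I claim no novelty for Theorem B when one of the manifolds is $S^3$ or when $s=n$. For work on those cases see [KMOS, Gr, Ga, Lee]. To my knowledge, Theorem B in general and Corollary C are new.

### Sources of ideas

The lattice argument follows the approach of [Lis, Gr]. Casson–Gordon invariants were applied to chiral bandings in [Liv]. Comparing Casson–Walker invariants with those of surgeries on simple knots comes from [Ra, WY2]. Hedden and Plamenevskaya [HP] proposed studying lens space surgeries through the contact structures of rational open books.

## 2. Set-up and a lattice lemma

The band surgeries in [WY2, Figure 1] and their mirror images realise all the pairs in Theorem A. The pair $\{5,-5\}$ is due to Zeković [Z], and for $\{6,-3\}$ see [LMV]. It remains to prove necessity.

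If $s=0\ne n$, then $L_n$ bounds a rational homology ball, so $|n|\in\{1,4\}$ by [Lis]. From now on assume $ns\neq0$.

Let $K\subset Y=L_n$ have exterior $M$, meridian $\mu$ and framing $\gamma$, with $\mu\cdot\gamma=1$ and $M(\gamma)=Y'=L_s$. Let $K^*\subset Y'$ be the dual knot, and let $W$ be the 2-handle cobordism from $Y$ to $Y'$.

By inverting the surgery and then mirroring if necessary, we may assume that
$$p:=|n|\ \ge\ q:=|s|,\qquad W\text{ is positive definite}.$$
We take $n>0$ if $p\le2$, and $s>0$ if $q\le2$. Read backwards, $W$ is the trace of a positive surgery on $K^*\subset -Y'$ that yields $-Y$.

Suppose $n=p$. After orienting $K$ and sliding it over $U$, the linking matrix is $\begin{pmatrix}p&k\\k&m\end{pmatrix}$ with $0\le k\le p/2$. Hence
$$q=pm-k^2. \tag{1}$$
Put $h=\gcd(p,k)$. Then $H_1(W)=\mathbb Z/h$ and $H_1(M)=\mathbb Z\oplus\mathbb Z/h$. A generator $\phi$ of $H^1(M)$ satisfies
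$$\phi(\mu)=p/h,\qquad \phi(\gamma)=q/h. \tag{2}$$

**Lemma 1.**

(a) *If $n=p\ge2$ and $s=q$, then $p=a^2q+b^2$ for some integers $a\ge1$ and $b\ge0$. Moreover, $k\equiv\pm b \pmod p$ if $a=1$.*

(b) *If $n=p$ and $s=-q$, then $p\ne4$, $p\neq11$ and $p+q\ne11$.*

(c) *If $n=-p$, then $q=1$ or $s=n$.*

*Proof.* For $r>0$, the manifold $L_r$ bounds a disc bundle with form $\langle r\rangle$. The manifold $L_{-r}$ bounds the linear plumbing of $r-1$ spheres of square $2$, with form $A_{r-1}$. Choose such positive definite fillings $P$ of $Y$ and $P'$ of $-Y'$, and put $X=P\cup W\cup P'$.

The manifold $X$ has no 1- or 3-handles. So $H_2(P)$ and $H_2(P')$ are primitive sublattices of $H_2(X)$, and $H_2(P\cup W)=H_2(P')^\perp$. By Donaldson's theorem [D], $H_2(X)$ is a standard Euclidean lattice.

Up to automorphism, a primitive embedding of $A_{r-1}$ has basis $e_1-e_2,\dots,e_{r-1}-e_r$. Indeed, when the vectors are chosen successively, the only alternative is to take $-e_1-e_2$ as the third one. The span would then contain $2e_2$, and would not be primitive.

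(a) Here $X$ has rank $q+1$. The lattice $A_{q-1}^\perp$ has basis $u=e_1+\dots+e_q$ and $e=e_{q+1}$. The generator of $H_2(P)$ is a primitive vector $v=au+be$, so $p=a^2q+b^2$ and $a\ne0$. If $a=1$, then $v,e$ is a basis of $H_2(P\cup W)$ with $v\cdot e=b$. Comparing with the linking matrix gives $k\equiv\pm b\pmod p$.

(b) Here $H_2(X)=\mathbb Z^3$, and $X$ contains disjoint spheres in primitive classes of squares $p$ and $q$. Tubing them gives a sphere of square $p+q$. No primitive vector in $\mathbb Z^3$ has square $4$. A vector of square $11$ has entries $\pm3,\pm1,\pm1$, so it is characteristic. By [KM], the square of a characteristic sphere is congruent modulo $16$ to the signature, which is $3$. So no sphere has square $11$.

(c) Here $p\ge3$. Suppose $s=q\ge2$. Then $X$ has rank $p+q-1$. Vectors of square $2$ orthogonal to $A_{p-1}$ use only the remaining $q-1$ coordinates, whereas $A_{q-1}$ needs $q$ coordinates. This is impossible.

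If $s=-q$, the argument of (a) gives $q=a^2p+b^2$ with $a\neq0$. Hence $q=p$. ∎

In case (c), read $W$ backwards. If $s=n$, this gives a positive surgery from $L_p$ to $L_p$, which is covered by the case $n=p$. If $q=1$, it gives a knot in $S^3$ whose $p$-surgery is $L_p$. Such a knot is the unknot [KMOS], and we obtain the second row of the table.

**From now on $n=p$.** Since $L_2\cong L_{-2}$, Theorem A follows from the next proposition.

**Proposition 2.** *One of the following holds:*

- *(I) $(k,m)=(0,1)$ and $s=p$;*
- *(II) $(k,m)=(1,1)$ and $s=p-1$;*
- *(III) $(k,m)=(2,1)$ and $s=p-4>0$;*
- *(IV) $(p,k,m)=(6,3,2)$ and $s=-3$;*
- *(V) $(p,k,m)=(5,0,1)$ and $s=-5$.*

If $p=1$ we are in case (I), so in the proof we assume $p\ge2$.

## 3. Proposition 2 when gcd(p,q) > 1

We use the signature invariant $\rho(Y,\chi)$ of a finite order character $\chi$ of $H_1(Y)$ [APS, CG]. It has the following two properties.

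- If $\chi$ extends over $W$, then $\rho(Y,\chi)-\rho(Y',\chi)=\pm(\operatorname{sign}_\chi W-\operatorname{sign}W)$.
- If $\chi(\mu_U)=e^{2\pi ix}$ with $0<x<1$, then $\rho(L_r,\chi)=2rx(1-x)-\operatorname{sgn}r$. This is [CG, Lemma 3.1], up to a global sign convention.

Let $\ell$ be a prime dividing $p$ and $q$. By (1), $\ell$ divides $h$. Both $H_1(Y)$ and $H_1(Y')$ surject onto $H_1(W)$. So the characters of order $\ell$ on $W$ restrict bijectively to those on $Y$ and to those on $Y'$.

For such a character, the twisted homology of $\partial W$ vanishes. Since $W$ has a single 2-handle, its twisted intersection form is nondegenerate of rank one. Therefore
$$\rho(Y,\chi)-\rho(Y',\chi)\in\{0,\pm2\}.$$
The average of this difference over the $\ell-1$ characters is
$$R=\frac{(p-s)(\ell+1)}{3\ell}-1+\operatorname{sgn}s .$$
Thus $R\le2$. For $\ell=2,3$ the difference does not depend on $\chi$, so $R\in\{0,\pm2\}$.

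**Suppose $s>0$.** If $\ell=2$, then $p-s\in\{0,4\}$. If $\ell=3$, then $p=s$. If $\ell\ge5$, then $p-s<6$, so $p-s\in\{0,5\}$.

In each case $p<4q$, so $a=1$ in Lemma 1(a) and $p-s=b^2$. Hence $k=b\in\{0,2\}$, which gives (I) or (III).

**Suppose $s<0$**, so that $q\ge3$. If $\ell=2$, then $p=q=4$, which Lemma 1(b) excludes. If $\ell=3$, then $p+q=9$, so $(p,q)=(6,3)$. If $\ell\ge5$, then $p+q<12$, so $p=q=5$. By (1), the last two cases are (IV) and (V). ∎

## 4. Knot Floer homology

In this section $K\subset L_p$ is any knot with a positive integral L-space surgery $Y'$. We use the notation (1) and (2), but we do not assume $q\le p$.

We need four known facts. Alexander gradings are rational and symmetric about $0$.

**(F1) Staircases** ([OS2], [RR, §3]). Suppose a knot in an L-space has a positive L-space surgery. In each $\mathrm{Spin}^c$ structure $\mathfrak s$, its knot Floer complex has generators $x_0,\dots,x_{2l}$. Their Alexander gradings $a_0>\dots>a_{2l}$ differ by integers. Up to signs, the differential is
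$$\partial x_{2i+1}=\mathsf U^{a_{2i}-a_{2i+1}}x_{2i}+\mathsf V^{a_{2i+1}-a_{2i+2}}x_{2i+2}.$$
In particular, $x_0$ survives to generate $\widehat{HF}(Y,\mathfrak s)$.

**(F2) Gradings** (see [NW, §§3–4]). The two Maslov gradings satisfy $\mathrm{gr}_w-\mathrm{gr}_z=2A$. For a staircase, $\mathrm{gr}_w(x_0)=d(Y,\mathfrak s)$ and $\mathrm{gr}_z(x_{2l})=d(Y,\mathfrak s\pm PD[K])$. The sign is a fixed convention.

**(F3) Euler characteristic** [RR, Proposition 2.1]. Let $\Delta_M$ be the symmetric Alexander polynomial, with $\Delta_M(1)=h$. Up to the power of $T$ that makes the right side symmetric,
$$\Phi_K(T):=\sum_{\mathfrak s}\sum_i(-1)^iT^{pa_i}\ \doteq\ \Delta_M(T^h)\,\frac{1-T^p}{1-T^h}.$$

**(F4) Genus and fibredness** (Ni; see [NW, §2.3]). A minimal rational Seifert surface $F$ satisfies $2A_{\max}=1-\chi(F)/\phi(\mu)$. If $M$ is irreducible and the group in grading $A_{\max}$ is $\mathbb Z$, then $M$ fibres with fibre $F$.

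### Means and variances

Define the mean and variance of a staircase by
$$\bar a(\mathfrak s)=\sum_i(-1)^ia_i,\qquad \operatorname{var}(\mathfrak s)=\sum_i(-1)^ia_i^2-\bar a(\mathfrak s)^2 .$$
Consider the identity
$$a^2-b^2+c^2-(a-b+c)^2=2(a-b)(b-c).$$
Repeatedly replacing the last three gradings $a>b>c$ by $a-b+c$ shows that
$$\operatorname{var}(\mathfrak s)\ge2l. \tag{3}$$
It also shows that the variance equals $2$ only if $l=1$ and both gaps equal $1$.

**Lemma 3.** *The means satisfy*
$$\sum_{\mathfrak s}T^{p\bar a(\mathfrak s)}=T^{-k(p-k)/2}\Big(\sum_{j=0}^{p-k-1}T^{jk}+\sum_{i=1}^{k}T^{i(p-k)}\Big). \tag{4}$$
*Let $Y_0'$ be $m$-surgery on $K_0=K_{p,k}$, and let $\lambda_W$ be Walker's invariant. Then*
$$\sum_{\mathfrak s}\operatorname{var}(\mathfrak s)=q\,\big(\lambda_W(Y')-\lambda_W(Y'_0)\big). \tag{5}$$

*Proof.* By (F1), $\mathrm{gr}_w(x_{2i+2})=\mathrm{gr}_w(x_{2i})-2(a_{2i}-a_{2i+1})$. Then (F2) gives
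$$2\bar a(\mathfrak s)=d(Y,\mathfrak s)-d(Y,\mathfrak s\pm PD[K]). \tag{6}$$
By [OS1], $d(L_p,j)=(2j-p)^2/(4p)-1/4$ for $0\le j\le p$. The class $PD[K]$ shifts $j$ by $\pm k$ modulo $p$. The number $\frac p2\big(d(L_p,j+k)-d(L_p,j)\big)+\frac12k(p-k)$ equals $jk$ when $0\le j<p-k$. It equals $i(p-k)$ when $j=p-i$ with $1\le i\le k$. This proves (4).

Let $M_0$ be the exterior of $K_0$. For $k\ge1$ we have $\pi_1(M_0)=\langle x,y\mid x^k=y^{p-k}\rangle$. Fox calculus gives
$$\Delta_{M_0}(T^h)\frac{1-T^p}{1-T^h}\doteq\frac{(1-T^{k(p-k)})(1-T^p)}{(1-T^k)(1-T^{p-k})}. \tag{7}$$
The right side equals the bracket in (4). For $k=0$, the left side and the bracket both equal $p$.

Now apply $(T\,d/dT)^2$ at $T=1$ to the difference between $\Phi_K$ and (4). This gives
$$\sum_{\mathfrak s}\operatorname{var}(\mathfrak s)=\frac hp\big(\Delta_M''(1)-\Delta_{M_0}''(1)\big).$$
Walker's surgery formula [W] states that
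$$\lambda_W(Y')-\lambda_W(Y)=C+\frac{\Delta_M''(1)}{\Delta_M(1)\,\phi(\mu)\,\phi(\gamma)},$$
where $C$ depends only on the peripheral homological data, hence only on $p,k,m$. Subtracting the same formula for $K_0$ gives (5). ∎

### The primitive case

Suppose $h=1$. Let $S\subset\mathbb Z$ be bounded below and contain all large integers. Define $S^{(r)}$ as follows. In each residue class modulo $r$, replace $S$ by the half-line $\{y,y+r,y+2r,\dots\}$ that has the same number of elements below any sufficiently large bound. This operation preserves inclusions and commutes with translations.

Write $\langle a,b\rangle=\{ia+jb: i,j\ge0\}$.

**Lemma 4.** *If $h=1$ and $p\geq2$, then $\Delta_M(t)/(1-t)=\sum_{x\in S}t^x$ for a set $S\subset \mathbb Z$ with these properties:*

(a) *$x\in S$ if and only if $-1-x\notin S$;*

(b) *$S+ap+bq\subset S$ for all integers $a,b\ge1$;*

(c) *$S^{(p)}=\langle k,p-k\rangle-\frac12(k-1)(p-k-1)$.*

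*Moreover, $m\ge k-1$.*

*Proof.* Put $y_i=pa_i+(p-1)/2$. By (F3),
$$\frac{\Delta_M(t)}{1-t}=\sum_{\mathfrak s}\frac{\sum_i(-1)^it^{y_i}}{1-t^p}.$$
Each summand is the generating function of a subset of one residue class modulo $p$. The corresponding half-line starts at $\sum(-1)^iy_i=p\bar a(\mathfrak s)+(p-1)/2$. By (4), these starting points are distinct modulo $p$, so $S$ exists.

The generating function of $\langle k,p-k\rangle$ is the right side of (7) divided by $1-T^p$. This proves (c). Part (a) follows from the symmetry of $\Delta_M$.

By [RR, Theorem 1.6], the L-space slopes of $M$ form an interval that avoids the rational longitude. Moreover, no peripheral class with slope in its interior maps to a positive difference $x-y$ with $x\notin S$ and $y\in S$. The class $a\mu+b\gamma$ has slope in this interior and maps to $ap+bq$. This proves (b).

By (b), $S^{(p)}+p+q\subset S^{(p)}$. Hence $\langle k,p-k\rangle$ contains
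$$p+q=k(p-k)+p(m+1-k).$$
This semigroup is closed under adding $p$, and it does not contain its Frobenius number $k(p-k)-p$. So $m+1-k\ge0$. ∎

## 5. Proposition 2 when gcd(p,q) = 1

Here $q<p$, and Lemma 4 gives $p(k-1)-k^2\le q<p$. If $k\le2$, then (1) forces $m=1$. If $k\ge3$, then $p\ge2k+1$ and $p(k-2)<k^2$. This forces $k=3$ and $(p,q)=(7,5)$ or $(8,7)$.

Suppose $s>0$. Lemma 1(a) excludes $(7,5)$, and for $(8,7)$ it would force $k=1$. So (II) or (III) holds.

It remains to exclude $s=-q$ with $q\ge3$. Apply Lemma 4 to $K^*\subset -Y'=L_q$. This knot has the same set $S$, since $S$ depends only on $\Delta_M$. We obtain integers $k',m'$ with
$$p=qm'-k'^2,\qquad 1\le k'<q/2,\qquad \gcd(k',q)=1,\qquad m'\ge k'-1.$$
In particular $-p$ is a square modulo $q$, which excludes $(7,5)$ and $(8,7)$. So $k\in\{1,2\}$, $p=q+k^2$, and
$$k^2+k'^2=q(m'-1).$$

If $k'\ge5$, the right side is at least $(2k'+1)(k'-2)>k'^2+4$, which is impossible. If $k'=4$, then $17$ or $20$ would have a proper odd divisor $q\ge9$, which is also impossible. Checking $k'\le3$ leaves
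$$(p,q,k,k')=(6,5,1,2),\quad(11,10,1,3),\quad(17,13,2,3),\quad(9,5,2,1).$$
Lemma 1(b) excludes the first two.

### The pair (17, −13)

By Lemma 4(c),
$$S^{(17)}=\langle2,15\rangle-7,\qquad S^{(13)}=\langle3,10\rangle-9.$$
Let $Q=S\cap(-9+13\mathbb Z)$ and $Q'=S\cap(21+13\mathbb Z)$. The corresponding half-lines in $S^{(13)}$ start at $-9$ and $21$.

Lemma 4(b) gives $Q+30\subset Q'$. These two sets have the same half-line, so they are equal. Lemma 4(b) also gives $Q+43\subset Q'$, that is, $Q'+13\subset Q'$. Therefore $Q'=\{21,34,\dots\}$, and neither $8$ nor $-5$ lies in $S$.

For $b\ge1$ we have $(-5-17b)+(13+17b)=8$, so $-5-17b\notin S$. Thus $S$ has no element $\le-5$ that is congruent to $-5$ modulo $17$. It follows that $-5\notin S^{(17)}$. But $-5=2-7\in S^{(17)}$, a contradiction.

### The pair (9, −5)

We first determine $\Delta_M$, and then show that it is incompatible with the signature function.

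**The Alexander polynomial.** By Lemma 4(c),
$$S^{(9)}=\{-3,-1,1,3,4,5,\dots\},\qquad S^{(5)}=\{0,1,2,\dots\}.$$
If $x\in S$, then $S$ contains $x+14+5a$ and $x+14+9a$ for all $a\ge0$. Hence
$$x+14\in S^{(5)}\cap S^{(9)}=\{1,3,4,5,\dots\}.$$

For $j\ge1$, put $\varepsilon_j=1$ if $-j\in S$, and $\varepsilon_j=0$ otherwise. By Lemma 4(a), $\varepsilon_j=1$ exactly when $j-1\notin S$. We have just shown that $\varepsilon_j=0$ for $j=12$ and for $j\ge14$. Also $\varepsilon_{10}=0$, because $-10\in S$ would give $9=-10+19\in S$.

Count the elements of $S$ in the classes $-1,-2,-3,-4$ modulo $9$, and in the classes $-1,-2$ modulo $5$. This gives
$$\varepsilon_1-\varepsilon_9=1,\qquad \varepsilon_2+\varepsilon_{11}=\varepsilon_8,\qquad \varepsilon_3-\varepsilon_7=1,\qquad \varepsilon_4+\varepsilon_{13}=\varepsilon_6,$$
$$\varepsilon_1+\varepsilon_6+\varepsilon_{11}=\varepsilon_5,\qquad \varepsilon_2+\varepsilon_7=\varepsilon_4+\varepsilon_9 .$$
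The only solution in $\{0,1\}$ is $\varepsilon_1=\varepsilon_3=\varepsilon_5=1$, with all other $\varepsilon_j$ zero. So $S=\{-5,-3,-1,1,3,5,6,7,\dots\}$ and
$$\Delta_M(t)=t^{-5}\,\frac{1+t^{11}}{1+t}.$$
The roots in the upper half plane are simple. They are $e^{2\pi ix}$ for $x=\frac1{22},\frac3{22},\frac5{22},\frac7{22},\frac9{22}$.

**The signature function.** Put $\nu=2\gamma-\mu$ and $\lambda=9\gamma-5\mu$. Then $\phi(\nu)=1$, $\phi(\lambda)=0$ and $\nu\cdot\lambda=1$. So $M$ is the exterior of a knot $J$ in the integer homology sphere $\Sigma=M(\nu)$, with meridian $\nu$ and longitude $\lambda$. Since $\mu=9\nu-2\lambda$ and $\gamma=5\nu-\lambda$,
$$\Sigma_{-9/2}(J)=L(9,1),\qquad \Sigma_{-5}(J)=L(5,-1).$$

Let $\sigma(x)=\sigma(1-x)$ be the Levine–Tristram signature of $J$ at $e^{2\pi ix}$. By Boyer and Lines [BL], the total Casson–Gordon invariant $\tau$ satisfies
$$\tau(\Sigma_{a/b}(J))=\tau(L(a,b))-\sum_{j=1}^{a-1}\sigma(j/a),\qquad \tau(L(a,b))=-4a\,\mathbf s(b,a).$$
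Here $\mathbf s$ is the Dedekind sum, and $\mathbf s(1,9)=14/27$, $\mathbf s(2,9)=4/27$. The two surgeries therefore give
$$\sigma(\tfrac15)+\sigma(\tfrac25)=0,\qquad \big|\sigma(\tfrac19)+\sigma(\tfrac29)+\sigma(\tfrac39)+\sigma(\tfrac49)\big|=12. \tag{8}$$

The function $\sigma$ is locally constant away from the roots of $\Delta_M$, and it changes by at most $2$ across a simple root. The intervals $[\frac15,\frac29]$ and $[\frac39,\frac25]$ contain no root. So the first equation in (8) gives $\sigma(\frac29)+\sigma(\frac39)=0$. The sum in the second equation therefore equals
$$\big(\sigma(\tfrac19)-\sigma(\tfrac29)\big)+\big(\sigma(\tfrac49)-\sigma(\tfrac39)\big).$$
Each of $[\frac19,\frac29]$ and $[\frac39,\frac49]$ contains exactly one root. So this sum has absolute value at most $4$, contradicting (8).

This proves Proposition 2 and Theorem A. ∎

## 6. Proof of Theorem B

We treat the five cases of Proposition 2. Outside case (I), $M$ is irreducible. Otherwise $K$ would lie in a ball, and $Y$ would be a connected summand of $Y'$.

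### 6.1. Case (V)

Here $Y_0'=L_5$ and $\lambda_W(L_{\pm5})=\mp1/5$. By (5), the variances sum to $2$. By (4), all the means are $0$. So one staircase has gradings $1,0,-1$, and each of the other four is a single generator in grading $0$.

By (F3) and (F4), $K$ is a genus one fibred knot with $\Delta_M=t+3+t^{-1}$. Its monodromy has trace $-3$. There is only one conjugacy class of trace $-3$ in $SL_2(\mathbb Z)$, so $M$ is m003.

### 6.2. Floer simplicity in cases (I)–(IV)

In these cases $Y_0'\cong Y'$. For $k\le2$, blowing down $K_0$ leaves $U$ unknotted with framing $p-k^2$. For $K_{6,3}$, the framing $2$ is at distance one from the Seifert fibre slope $3$. So $Y_0'$ is a lens space of order $3$, and it is $L_{-3}$ by Lemma 1(a).

By (3) and (5), every staircase is a single generator. Thus $K$ is Floer simple, with Alexander gradings given by (4). In case (I), $K$ bounds a disc by (F4).

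For $k\ge1$, the top grading $k(p-k)/(2p)$ occurs exactly once. So $M$ fibres, and its fibre $F$ satisfies
$$-\chi(F)=\big(k(p-k)-p\big)/h.$$
In case (II), $F$ is a disc. Then $M$ is a solid torus and $K=K_{p,1}$.

In cases (III) and (IV) we have $m=k-1$, and therefore
$$-\chi(F)=q/h,\qquad p+q=k(p-k),\qquad q<p. \tag{9}$$
All of this also applies to $K_0$. It remains to prove that $K$ is equivalent to $K_0$ in these two cases.

### 6.3. Two universally tight contact structures

The fibration of $M$ gives rational open books on $Y$, $-Y$ and $-Y'$. By [BEV] they support contact structures, which we call $\xi$, $\eta$ and $\xi'$ respectively. Let $\eta_0$ and $\xi_0'$ be the corresponding structures for $K_0$.

**Lemma 5.** *Both $\xi$ and $\xi'$ are universally tight.*

*Proof.* By [HP, Theorem 1.1], the contact invariant of a rational open book on $Z$ is the image in $\widehat{HF}(-Z)$ of the bottom knot Floer generator of the binding. Dually, it is nonzero exactly when the top generator survives to $\widehat{HF}(Z)$.

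This holds for $\xi$ and $\eta$ because $K$ is Floer simple. It holds for $\xi'$ by (F1), applied to $K^*\subset-Y'$. So all three structures are tight.

For $r>0$, the manifold $L_r$ has a unique tight contact structure, and it is universally tight [Ho]. This handles $\xi$. It also handles $\xi'$ in case (IV) and when $q=1$.

In the remaining case $-Y'=L_{-q}$ with $q\geq2$. Its tight structures are the Legendrian surgeries on unknots with $tb=1-q$ [Ho]. They have $d_3=-\mathrm{rot}^2/(4q)+\text{constant}$. So $d_3$ determines them up to isotopy and coorientation. It therefore suffices to prove the following three claims.

*Claim 1: $\xi_0'$ is universally tight.* The exterior $M_0$ is Seifert fibred with fibre slope $f=\mu+\gamma$. The fibration extends over $-Y'$ with $K_0^*$ as a regular fibre, and it lifts to $S^3$. As a binding in $-Y'$, the knot $K_0^*$ is oriented by $\mu$, or equivalently by $f$. Since $\phi(f)>0$, the lifted fibres link the binding positively. So the lifted binding is a positive torus link, whose open book supports the tight structure on $S^3$.

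*Claim 2: $d_3(\eta)=d_3(\eta_0)$.* The grading of a nonzero contact invariant determines $d_3$ [OS3]. The invariant of $\eta$ is the bottom generator of $\widehat{HFK}(Y,K)$. Its grading is $d(Y,\mathfrak s)$ for the unique $\mathfrak s$ that minimises $\bar a(\mathfrak s)$. By (6), this number depends only on $p$ and $k$.

*Claim 3: $d_3(\xi')-d_3(\eta)=d_3(\xi_0')-d_3(\eta_0)$.* By (2), we can identify $\partial M$ with $\partial M_0$ so that $\mu$, $\gamma$ and the boundary fibrations match. Up to homotopy, a supported plane field is tangent to the fibres on the knot exterior. On the filling solid torus it is a standard model, determined by the boundary fibration and the filling slope.

Write $-W=(-M\times I)\cup B$. Here $B$ is a 4-ball whose boundary is the union of $\partial M\times I$ and the two filling solid tori. The tangent planes to the fibres define an almost complex structure on $-M\times I$. The two standard models extend it over a collar of $\partial B$, and hence over $B$ minus a point. We use the same extension for $K$ and for $K_0$.

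The difference $d_3(\xi')-d_3(\eta)$ is determined by $c_1^2$, the signature and Euler characteristic of $W$, and the obstruction at the deleted point. Only $c_1^2$ could depend on the knot.

The group $H_2(W;\mathbb Q)$ is generated by a surface $\widehat F$, obtained by capping off $F$ in $B$. Its self-intersection is computed in $B$. The number $\langle c_1,\widehat F\rangle$ is $\chi(F)$ plus a term computed in $B$. By (9), $\chi(F)$ is the same for $K$ and $K_0$. So $c_1^2$ is the same as well. ∎

### 6.4. The monodromy

Put the monodromy in Nielsen–Thurston form, and let $N$ be the JSJ piece of $M$ that contains $\partial M$. Choose a closed orbit $\delta\subset\partial M$ of the suspension flow as follows.

- If $N$ is Seifert fibred, $\delta$ is a regular fibre.
- If $N$ is hyperbolic, $\delta$ passes through the endpoint of a stable prong.

Write $\delta=\alpha\mu+\beta\gamma$, oriented so that $\phi(\delta)>0$.

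**Lemma 6.** *We have $\alpha,\beta\ge0$. If $N$ is hyperbolic, then $\alpha,\beta\ge1$.*

*Proof.* The rational open book on $Y$ lifts to an ordinary open book on $S^3$. By Lemma 5 it supports a tight structure, so its monodromy is right-veering [HKM, Theorem 1.1]. Hence every fractional Dehn twist coefficient is nonnegative, and it is positive at a boundary component that lies in a pseudo-Anosov piece. See [HKM, §3], and [IK, Theorem 5.7] for reducible maps.

Write a lift of $\delta$ as $u\tilde\mu+w\tilde\lambda$, where $\tilde\mu$ is a meridian of the binding and $\tilde\lambda$ is a boundary component of a page. Then $u>0$, and the fractional Dehn twist coefficient is $w/u$. The integer $w$ has the same sign as $\mu\cdot\delta=\beta$. This proves the assertions about $\beta$.

In $-Y'$ the meridian is $\gamma$ and the orientation of the boundary torus is reversed. So the same argument, applied to $\xi'$, proves the assertions about $\alpha$. ∎

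By (2) and (9),
$$\alpha,\beta\ge1\quad\Longrightarrow\quad\phi(\delta)\ge\frac{p+q}h>\frac{2q}h=-2\chi(F). \tag{10}$$

**The piece $N$ is not hyperbolic.** Suppose it is. By the Euler–Poincaré formula, the number of stable prongs ending on $\partial F$ is at most $-2\chi(F\cap N)\le-2\chi(F)$. The orbit $\delta$ passes through $\phi(\delta)$ of their endpoints. This contradicts Lemma 6 and (10).

So $N$ is Seifert fibred. Since $F\cap N$ is horizontal, the base orbifold $O$ is orientable, and
$$\chi(F\cap N)=\phi(\delta)\chi(O)<0.$$

**The piece $N$ is all of $M$.** Suppose not. Then $O$ has at least two boundary components, so $\chi(O)\le-\frac12$. Hence $\phi(\delta)\le-2\chi(F)$. By Lemma 6 and (10), $\delta$ is $\mu$ or $\gamma$.

Fill $N$ along the other of these two slopes. This adds no singular fibre. The result must have compressible boundary, since a lens space contains no incompressible torus. So it is a solid torus, and $O$ is an annulus with one cone point.

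Write $M=N\cup E$, and regard $\delta$ also as the fibre slope on $\partial E$. Then $M(\delta)$ is the connected sum of $E(\delta)$ and a nontrivial lens space. So $E(\delta)=S^3$, and $E$ is the exterior of a nontrivial fibred knot with meridian $\delta$.

The surface $F\cap E$ therefore has $\phi(\delta)$ components, each of negative Euler characteristic. Together with $\chi(F\cap N)<0$, this gives $-\chi(F)>\phi(\delta)\ge q/h$, contradicting (9).

**Identification of the knot.** Now $M$ is Seifert fibred and $b_1(M)=1$. So $O$ is a disc with at least two cone points. Filling along $\delta$ gives a nontrivial connected sum. Any other filling is Seifert fibred over $S^2$, and it is a lens space or $S^3$ only if it has at most two singular fibres.

Hence $O$ has exactly two cone points, of orders $a$ and $b$, and both $\mu$ and $\gamma$ are at distance one from $\delta$. By Lemma 6, $\delta=\mu+\gamma$. Then (9) gives
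$$ab=|H_1(M(\delta))|=p+q=k(p-k),\qquad q=-h\chi(F)=ab-a-b .$$
So $a+b=p$ and $\{a,b\}=\{k,p-k\}$.

The knot $K$ is a regular fibre of $Y$. It therefore lies on a Heegaard torus and meets the two meridians $k$ and $p-k$ times. This torus is unique up to isotopy [Bo], and $L_p$ has an orientation-preserving diffeomorphism that exchanges its two sides.

We may thus assume that $K=x\lambda_U+k\mu_U$ with $|xp-k|=p-k$. Either $x=1$, or $x=0$ and $p=2k$. The second option is not a primitive class, because $k\ge2$. Hence $K=K_{p,k}$. This proves Theorem B. ∎
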